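\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oX}{\overline{X}}
\newcommand{\Ahat}{\widehat{A}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Gluing $\Spin$-manifolds and a $3$-connected example]
{Gluing compact $\Spin$-manifolds without topological hypotheses, and a $3$-connected example}
\author{Claude}
\date{Autonomous unpublished manuscript}
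\maketitle

\noindent{\bfseries Abstract.}
Doi and Yotsutani glue two simply-connected K\"ahler four-orbifolds, each with an antiholomorphic involution and an anticanonical divisor with trivial normal bundle, and obtain a compact $8$-manifold $M$ which has holonomy $\Spin$ provided that $\Ahat(M)=1$. We remove the condition on $\Ahat$ and the conditions on fundamental groups, and we only require the two normal bundles to be inverse to each other. The resulting manifold admits holonomy $\Spin$ if and only if at least one singular point is resolved in the nonstandard way. We show that trivial normal bundles always force $\pi_2(M)\neq0$. With nontrivial normal bundles we obtain a \emph{$3$-connected} compact manifold with holonomy $\Spin$, which is the highest possible connectivity. It is diffeomorphic to $P\,\#\,726\,\HP^2\,\#\,351\,\overline{\HP}{}^2$, where $P$ is an Eells--Kuiper quaternionic projective plane.

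\section{Introduction}
The aim of this paper is to free the gluing construction of compact $\Spin$-manifolds in \cite{DY} from its topological hypotheses, and to use the enlarged construction to find a $3$-connected example. By a $\Spin$-manifold we mean a Riemannian $8$-manifold whose holonomy group is exactly $\Spin$.

The first compact examples are Joyce's resolutions of flat orbifolds \cite{Joyce96}. His second construction \cite{Joyce99,Joyce00}, used further by Clancy \cite{Clancy}, resolves the quotient of a Calabi--Yau four-orbifold by an antiholomorphic involution. Kovalev \cite{Kovalev13} gave an asymptotically cylindrical version of it. Doi and Yotsutani \cite[Theorem 3.24]{DY} combined it with the gluing method of \cite{Kovalev03}. They start with two compact K\"ahler orbifolds $\oX_1,\oX_2$ with singular points modelled on $\C^4/\Z_4$, antiholomorphic involutions $\sigma_i$, and a common anticanonical divisor $D$ on which the involutions and the K\"ahler classes agree. They assume that
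\begin{enumerate}
\item[(A)] both normal bundles $N_i=N_{D/\oX_i}$ are trivial, and
\item[(B)] $\oX_i$ and $\oX_i\setminus(D\cup\Sing\oX_i)$ are simply-connected.
\end{enumerate}
Gluing the quotients $(\oX_i\setminus D)/\langle\sigma_i\rangle$ and resolving the singular points, they obtain a manifold $M$ with holonomy contained in $\Spin$. It is a $\Spin$-manifold if moreover
\begin{enumerate}
\item[(C)] $\Ahat(M)=1$,
\end{enumerate}
and they check (C) by computation in three examples. A different connected sum was proposed by Braun and Sch\"afer-Nameki \cite{BSN}, and resolutions of more general $\Spin$-orbifolds are studied by Majewski \cite{Majewski}.

In our construction, (B) and (C) are dropped, and (A) is replaced by $N_1\otimes N_2\cong\cO_D$. When $b^1(D)=0$, this is exactly the condition for the two boundary circle bundles to fit together. Each singular point has a standard and a nonstandard resolution. We prove that $M$ admits a metric with holonomy $\Spin$ if and only if the nonstandard one is used at least once (Theorem \ref{thm:main}). In particular (C) always holds for the simply-connected manifolds of \cite{DY}.

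We do not glue metrics. Instead we show by Hodge theory that a single singular point forces the normal crossing union $\oX_1\cup_D\oX_2$ to be projective with $H^1(\cO)=H^2(\cO)=0$. We then smooth this union over $\R$, and prove that the smoothing satisfies all the hypotheses of Joyce's second construction. Thus every glued $\Spin$-manifold is diffeomorphic to one given by that construction. The smoothing method is due to Friedman \cite{Friedman} and Kawamata--Namikawa \cite{KN}, and was applied to unions of two components by Lee \cite{Lee} among others. We use it in the form proved by Felten and Petracci \cite{FP}. We keep the matching of K\"ahler classes, and do not address what happens without it.

Relaxing (A) gives manifolds of a different kind. Under (A) the manifold $M$ is never $2$-connected (Theorem \ref{thm:pi2}). On the other hand, we find two pieces with nontrivial normal bundles for which $M$ is $3$-connected (Theorem \ref{thm:example}). This is optimal, because the Cayley form has a nonzero class in $H^4(M;\R)$. Wall's classification \cite{Wall1} then identifies the smooth manifold:
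\[
M\cong P\,\#\,726\,\HP^2\,\#\,351\,\overline{\HP}{}^2 .
\]
Here $P$ is the closed simply-connected $8$-manifold with the integral cohomology of $\HP^2$ whose first Pontryagin class is $30$ times a generator. We know of no earlier $3$-connected compact $\Spin$-manifold. The idea of identifying manifolds with exceptional holonomy through the classification of highly connected manifolds comes from the $G_2$ case \cite{CHNP}.

Section \ref{sec:spin} recalls what we need from Joyce's work. Section \ref{sec:gluing} describes the gluing and proves the general theorems. Section \ref{sec:example} contains the $3$-connected example, and Section \ref{sec:other} gives an example in which (B) fails.

\section{Geometry of $\Spin$-manifolds}\label{sec:spin}
Homology and cohomology have integer coefficients unless indicated. We write $\chi$ for the Euler characteristic and $\tau$ for the signature.

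\begin{theorem}[Joyce {\cite[Section 10.6]{Joyce00}}]\label{thm:Ahat}
Let $M$ be a compact $8$-manifold with a torsion-free $\Spin$-structure, with the induced orientation. Then $48\Ahat(M)=3\tau(M)-\chi(M)$. If $M$ is simply-connected, then $1\leqslant\Ahat(M)\leqslant4$. The holonomy group is $\Spin$ if and only if $M$ is simply-connected and $\Ahat(M)=1$.
\end{theorem}

Let $G\cong Q_8$ be the group acting on $\R^8=\C^4$ generated by
\[
\alpha(z)=iz,\qquad \beta(z)=(\bar z_2,-\bar z_1,\bar z_4,-\bar z_3).
\]
Both $\alpha$ and $\beta$ square to $-1$, so both are complex structures. Blow up the origin of $\R^8/\langle\alpha\rangle$ using the complex structure $\alpha$, and divide by the free action of $G/\langle\alpha\rangle$. This is the \emph{standard} resolution $\cX_1$ of $\R^8/G$. Using $\beta$ in place of $\alpha$ gives the \emph{nonstandard} resolution $\cX_2$; see \cite[Section 4]{Joyce99}.

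Let $\Gamma\subset\mathrm{Sp}(1)$ be generated by the circle $S^1$ and the quaternion $j$. Both resolutions are diffeomorphic to
\begin{equation}\label{eq:model}
(S^7\times\C)/\Gamma,\qquad e^{i\theta}(z,\zeta)=(e^{i\theta}z,e^{-4i\theta}\zeta),\quad j(z,\zeta)=(\beta z,\bar\zeta).
\end{equation}
This space is doubly covered by $K_{\C P^3}$. It retracts onto $S^7/\Gamma$, which is an $\R P^2$-bundle over $S^4$. Writing $L=S^7/G$, we therefore have
\begin{equation}\label{eq:homology}
\begin{gathered}
H_1(\cX_s)=\Z_2,\qquad H_2(\cX_s)=H_3(\cX_s)=0,\qquad\chi(\cX_s)=2,\\
H_1(L)=\Z_2^2,\qquad H_2(L)=0,\qquad H^4(L)=\Z_8 .
\end{gathered}
\end{equation}

Now let $p$ be a point of a complex orbifold modelled on $\C^4/\Z_4=\C^4/\langle\alpha\rangle$. Suppose $p$ is an isolated fixed point of an antiholomorphic involution $\sigma$, and $\Omega$ is a holomorphic volume form near $p$ which is \emph{real}, that is, $\sigma^*\Omega=\overline\Omega$. By the linear algebra in \cite[Proposition 5.3]{Joyce99}, there are coordinates on the tangent space in which $\Omega=dz_1\wedge\dots\wedge dz_4$ and $d\sigma=\beta$. So the quotient by $\sigma$ is modelled on $\R^8/G$, and we may resolve $p$ by $\cX_{s_p}$ with $s_p\in\{1,2\}$.

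The elements $\pm\beta$ are distinguished from $\pm\alpha\beta$ by the condition
\begin{equation}\label{eq:sign}
\Omega(e,\beta e,e',\beta e')>0\quad\text{for every complex basis of the form }(e,\beta e,e',\beta e').
\end{equation}
A diffeomorphism between two such quotients which preserves the subgroups $\langle\alpha\rangle$ and $\langle\beta\rangle$ at each singular point gives a diffeomorphism between the corresponding resolutions. Indeed, it can be made linear near these points by an isotopy, and it then lifts to the blow-ups.

\begin{theorem}[Joyce {\cite[Section 5]{Joyce99}, \cite[Section 15.2]{Joyce00}}]\label{thm:Joyce}
Let $Y$ be a compact K\"ahler four-orbifold whose singular set is a nonempty finite set of points modelled on $\C^4/\Z_4$. Let $\sigma$ be an antiholomorphic involution with fixed set $\Sing Y$, and let $\Omega$ be a real holomorphic volume form. Suppose $Y\setminus\Sing Y$ is simply-connected and $h^{2,0}(Y)=0$. Then every resolution of $Y/\langle\sigma\rangle$ with $s_p=2$ for some $p$ is simply-connected and admits a metric with holonomy $\Spin$.
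\end{theorem}

\section{The Gluing Procedure}\label{sec:gluing}

\subsection{Real pairs and the gluing condition}\label{sec:cond}
\begin{definition}
A \emph{real pair} $(\oX,D,\sigma)$ consists of
\begin{enumerate}
\item[(a)] a connected compact K\"ahler four-orbifold $\oX$ whose singular points, if any, are isolated and modelled on $\C^4/\Z_4$,
\item[(b)] a smooth connected anticanonical divisor $D$ disjoint from $\Sing\oX$, and
\item[(c)] an antiholomorphic involution $\sigma$ with $\sigma(D)=D$ and fixed set $\Sing\oX$.
\end{enumerate}
Two real pairs $(\oX_i,D_i,\sigma_i)$ satisfy the \emph{gluing condition} if there is a biholomorphism $D_1\cong D_2$ intertwining the involutions such that, writing $D=D_1=D_2$ and $N_i=N_{D/\oX_i}$,
\begin{enumerate}
\item[(G1)] there are K\"ahler classes $\kappa_i$ on $\oX_i$ with $\kappa_1|_D=\kappa_2|_D$, and
\item[(G2)] $N_1\otimes N_2\cong\cO_D$.
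\end{enumerate}
\end{definition}

Fix such data, and put $k=\#\Sing\oX_1+\#\Sing\oX_2$. Choose a real trivialization $\mu:N_1\otimes N_2\to\cO_D$. Choose also real meromorphic $4$-forms $\Omega_i$ on $\oX_i$ without zeros, with simple poles along $D$ and opposite residues. Both $\mu$ and $(\Omega_1,\Omega_2)$ are unique up to a real factor, and all our results hold for every choice.

Give $N_1$ an invariant Hermitian metric, and give $N_2$ the dual metric via $\mu$. Remove an invariant open tubular neighborhood of $D$ from each $\oX_i$. Identify the two boundary circle bundles by matching unit vectors $v_1,v_2$ when $\mu(v_1\otimes v_2)=1$. We obtain a compact real $8$-orbifold $Y$ with an involution $\sigma$. Using the forms $\Omega_i$ as in Section \ref{sec:spin}, resolve each singular point $p$ of $Y/\langle\sigma\rangle$ by $\cX_{s_p}$. We denote the resulting closed $8$-manifold by $M$.

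The data of \cite[Theorem 3.24]{DY} satisfy these conditions. There $D$ has real defining functions $w_i$, and taking $\mu=dw_1\otimes dw_2$ gives the manifold constructed in \cite[Section 3.4]{DY}.

\subsection{Holomorphic forms on the two pieces}
We use Hodge theory and Serre duality on compact K\"ahler orbifolds. For $r=1,2$, let $R_i^r\subset H^{r,0}(D)$ be the image of $H^{r,0}(\oX_i)$. Since $K_D$ is trivial, Serre duality and complex conjugation show that
\begin{equation}\label{eq:pairing}
\wedge:H^{r,0}(D)\times H^{3-r,0}(D)\longrightarrow H^{3,0}(D)\cong\C
\end{equation}
is a perfect pairing.

\begin{lemma}\label{lem:one}
For $r=1,2$, the restriction $H^{r,0}(\oX_i)\to H^{r,0}(D)$ is injective, and $R_i^r$ is the annihilator of $R_i^{3-r}$ under \eqref{eq:pairing}.
\end{lemma}
\begin{proof}
We omit the index $i$. Multiplication by the holomorphic section $\Omega^{-1}$ of $K_{\oX}^{-1}$ gives an exact sequence $0\to K_{\oX}\to\cO_{\oX}\to\cO_D\to0$. Its connecting map $H^r(\cO_D)\to H^{r+1}(K_{\oX})$ is Serre dual to the restriction $H^{3-r}(\cO_{\oX})\to H^{3-r}(\cO_D)$. Conjugating, we get the second assertion.

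Let $\eta$ be a holomorphic $r$-form whose pull-back to $D$ is zero. The form $\Omega\wedge\bar\eta$ is integrable. As a current it is $\bar\partial$-closed, because its $\bar\partial$ is a constant times integration over $D$ against $\operatorname{Res}\Omega\wedge\bar\eta|_D=0$. So it defines a class in $H^r(K_{\oX})$.

Every class in $H^{4-r}(\cO_{\oX})$ is represented by $\bar\theta$ for a holomorphic form $\theta$, and $\eta\wedge\theta\in H^0(K_{\oX})=0$. Hence $\int\Omega\wedge\bar\eta\wedge\bar\theta=0$ for all $\theta$, and $\Omega\wedge\bar\eta$ is $\bar\partial$-exact by Serre duality. Multiplying by $\Omega^{-1}$ shows that the harmonic form $\bar\eta$ is $\bar\partial$-exact. Thus $\eta=0$.
\end{proof}

The use of the Hodge--Riemann relations in the next proof is modelled on the proof of the local invariant cycle theorem in \cite{GNA}.

\begin{proposition}\label{prop:two}
If $k\geqslant1$, then $H^{r,0}(\oX_1)\oplus H^{r,0}(\oX_2)\to H^{r,0}(D)$ is an isomorphism for $r=1,2$.
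\end{proposition}
\begin{proof}
We may assume that $\oX_1$ has a singular point $p$. Put $\kappa=\kappa_i|_D$. Let $a\in H^{r,0}(D)$ be orthogonal to $R_1^r+R_2^r$ for the definite Hermitian form $i^{r^2}\int_D a\wedge\bar b\wedge\kappa^{3-r}$. We claim that $a=0$.

Let $\gamma_i\in H^{r+1,1}(\oX_i)$ be the image of $a$ under the Gysin map. For every $b\in H^{r,0}(\oX_i)$ we have
\[
\int_{\oX_i}\gamma_i\wedge\bar b\wedge\kappa_i^{3-r}=\int_D a\wedge\bar b\wedge\kappa^{3-r}=0 .
\]
So $\gamma_i\wedge\kappa_i^{3-r}=0$, that is, $\gamma_i$ is primitive. Since $\gamma_i|_D=a\wedge c_1(N_i)$, condition (G2) gives
\[
\sum_{i=1}^2\int_{\oX_i}\gamma_i\wedge\bar\gamma_i\wedge\kappa_i^{2-r}
=\int_D a\wedge\bar a\wedge\bigl(c_1(N_1)+c_1(N_2)\bigr)\wedge\kappa^{2-r}=0 .
\]
By the Hodge--Riemann relations, $\gamma_1=\gamma_2=0$. The Gysin map is, up to a constant, the connecting map of the residue sequence. Hence there is a holomorphic $(r+1)$-form $\tilde a$ on $\oX_1$ with logarithmic poles along $D$ and residue $a$.

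Suppose $a\neq0$. Then $a\notin R_1^r$, so by Lemma \ref{lem:one} there is $b\in H^{3-r,0}(\oX_1)$ with $a\wedge b|_D\neq0$. Thus $\tilde a\wedge b$ is a nonzero multiple of $\Omega_1$, and so $b$ does not vanish at the origin of an orbifold chart at $p$. But $b$ is $\alpha$-invariant in this chart, and $\alpha$ acts on $(3-r)$-forms at the origin by $i^{3-r}\neq1$. This contradiction proves the claim.

We have shown that $R_1^r+R_2^r=H^{r,0}(D)$ for $r=1,2$. Taking annihilators gives $R_1^r\cap R_2^r=0$ for $r=1,2$. The injectivity in Lemma \ref{lem:one} completes the proof.
\end{proof}

Let $X_0=\oX_1\cup_D\oX_2$ be the normal crossing union, with the involution $\sigma$ given by $\sigma_1$ and $\sigma_2$. The pair $(\Omega_1,\Omega_2)$ trivializes its dualizing sheaf.

\begin{corollary}\label{cor:proj}
If $k\geqslant1$, then $H^1(X_0,\cO)=H^2(X_0,\cO)=0$, and $(X_0,\sigma)$ is a projective scheme over $\R$.
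\end{corollary}
\begin{proof}
The vanishing follows from Proposition \ref{prop:two}, the connectedness of $D$, and the exact sequence $0\to\cO_{X_0}\to\cO_{\oX_1}\oplus\cO_{\oX_2}\to\cO_D\to0$.

The pairs of classes in $H^2(\oX_1;\R)\oplus H^2(\oX_2;\R)$ which agree on $D$ form a Hodge substructure defined over $\mathbb Q$. By Proposition \ref{prop:two} it is of type $(1,1)$. So we can take $(\kappa_1,\kappa_2)$ to be rational. By the Kodaira--Baily theorem \cite{Baily}, a multiple of this pair is represented by ample line bundles $L_1,L_2$ whose restrictions to $D$ differ by an element of $\Pic^0(D)$.

The map $\Pic^0(\oX_1)\times\Pic^0(\oX_2)\to\Pic^0(D)$ is onto, again by Proposition \ref{prop:two}. After twisting, $L_1$ and $L_2$ therefore glue to an ample line bundle $L_0$ on $X_0$. Finally $L_0\otimes\overline{\sigma^*L_0}$ is ample and has a real structure.
\end{proof}

\subsection{Smoothing over the real numbers}
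\begin{definition}
A \emph{real smoothing} of $X_0$ is a complex five-orbifold $\cY$ with an antiholomorphic involution $\sigma$ and a projective map $t:\cY\to\Delta$ to a disc, such that $t\circ\sigma=\bar t$ and the following hold. The central fiber, with its involution, is $(X_0,\sigma)$. Along $D$ the space $\cY$ is smooth and $t$ is locally the product of two coordinates. Away from $D$ the map $t$ is a submersion in orbifold charts. We write $Y_t$ for the fibers.
\end{definition}

\begin{proposition}\label{prop:smoothing}
If $k\geqslant1$, then $X_0$ has a real smoothing.
\end{proposition}
\begin{proof}
Let $\pi:\widehat X_0=\widehat X_1\cup_D\widehat X_2\to X_0$ be the blow-up of the $k$ singular points. It is defined over $\R$ and is crepant, so $\widehat X_0$ has trivial dualizing sheaf.

Using $\mu$, glue $\cO(-D)$ on $\widehat X_1$ to $\cO(D)$ on $\widehat X_2$. This line bundle and its inverse have natural sections vanishing on $\widehat X_1$ and $\widehat X_2$ respectively. These data are defined over $\R$. They give $\widehat X_0$ the usual log structure of semistable type over the standard log point of $\R$ (see \cite{KN,Kato}). The structure morphism is log smooth and saturated, and the log canonical bundle is the dualizing sheaf.

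By \cite[Theorem 1.1]{FP}, over any field of characteristic zero, the log smooth deformation functor of a proper log smooth saturated scheme with trivial log canonical bundle is smooth. We thus obtain compatible flat deformations $\widehat X_{(n)}$ of $\widehat X_0$ over $\R[t]/(t^{n+1})$, with local equation $xy=t$ along $D$.

Quotient singularities are rational, so $\pi_*\cO_{\widehat X_0}=\cO_{X_0}$ and $R^1\pi_*\cO_{\widehat X_0}=0$. Hence the sequences
\[
0\to\cO_{X_0}\xrightarrow{\ t^n\ }\pi_*\cO_{\widehat X_{(n)}}\to\pi_*\cO_{\widehat X_{(n-1)}}\to0
\]
are exact, and the sheaves $\pi_*\cO_{\widehat X_{(n)}}$ define a flat formal deformation of $X_0$. By Corollary \ref{cor:proj}, a real ample line bundle on $X_0$ lifts to all orders. Grothendieck's existence theorem then gives an $\R[[t]]$-point of a Hilbert scheme. By Artin approximation \cite{Artin}, it agrees modulo $t^2$ with a convergent real arc.

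Let $\cY\to\Delta$ be the family over this arc. Agreement modulo $t^2$ implies that $\cY$ is smooth along $D$ and that $t$ has the required form there. The singularity $\C^4/\Z_4$ is rigid \cite{Schlessinger}, so the family is a product near each of the $k$ singular points. Shrinking $\Delta$ finishes the proof.
\end{proof}

The next statement is an equivariant form of the description of a semistable degeneration in \cite{Clemens}.

\begin{proposition}\label{prop:fiber}
Let $k\geqslant1$ and let $\cY$ be any real smoothing of $X_0$. After multiplying $t$ by a nonzero real constant, the following holds for small $t>0$. The projective orbifold $Y_t$ has a real holomorphic volume form $\Omega_t$, and it is equivariantly diffeomorphic to $Y$. The resolution of $Y_t/\langle\sigma\rangle$ determined by $\Omega_t$ and $(s_p)$ is diffeomorphic to $M$.
\end{proposition}
\begin{proof}
The fibers are Gorenstein and $H^1(X_0,\cO)=0$. So, after shrinking $\Delta$, the section $(\Omega_1,\Omega_2)$ extends to a generator of the relative dualizing sheaf. Averaging makes this generator real, and we let $\Omega_t$ be its restriction to $Y_t$.

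Let $\xi_1$ and $\xi_2$ be the canonical sections of $\cO_{\cY}(\oX_2)$ and $\cO_{\cY}(\oX_1)$. These bundles restrict on $D$ to $N_1$ and $N_2$. Their tensor product has a real trivialization in which $\xi_1\xi_2=t$. After rescaling $t$, this trivialization restricts to $\mu$.

Choose an invariant tubular neighborhood $U$ of $D$ in $\cY$, with equivariant projection $\varpi:U\to D$. Choose an equivariant smooth isomorphism of complex line bundles $\cO_{\cY}(\oX_2)|_U\cong\varpi^*N_1$ which is the identity over $D$. Use its dual to identify $\cO_{\cY}(\oX_1)|_U$ with $\varpi^*N_2$. Then $(\varpi,\xi_1,\xi_2)$ is an equivariant diffeomorphism from a neighborhood of $D$ onto a neighborhood of the zero section of $N_1\oplus N_2$. In these coordinates $t=\mu(v_1\otimes v_2)$.

Let $B=\{|v_1|\leqslant\rho,\ |v_2|\leqslant\rho\}$ with $\rho$ small, and let $0<t<\rho^2$. Then $Y_t\cap B$ is the product of the circle bundle of $N_1$ with the interval $t/\rho\leqslant|v_1|\leqslant\rho$. Passing from one end to the other matches the circle bundles of $N_1$ and $N_2$ exactly as in Section \ref{sec:cond}.

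Outside the interior of $B$, the family over a small real interval is a proper submersion of orbifolds with boundary. Lift $\partial/\partial t$ to a $\sigma$-invariant vector field which keeps $v_i$ constant on the boundary component $|v_i|=\rho$. Its flow identifies this part of $Y_t$ with the complement of the tubular neighborhoods of $D$ in $\oX_1\sqcup\oX_2$. This proves that $Y_t\cong Y$ equivariantly.

The sign in \eqref{eq:sign} is constant along the flow. So the diffeomorphism preserves the subgroups $\langle\alpha\rangle$ and $\langle\beta\rangle$, and the last assertion follows.
\end{proof}

\subsection{The topological hypotheses in Joyce's theorem}
\begin{proposition}\label{prop:auto}
Let $V$ be a connected compact K\"ahler four-orbifold with trivial canonical bundle. Suppose its singular set is a nonempty finite set of points modelled on $\C^4/\Z_4$. Then $h^{r,0}(V)=0$ for $1\leqslant r\leqslant3$, and $V\setminus\Sing V$ is simply-connected.
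\end{proposition}
\begin{proof}
Holomorphic forms on $V$ are parallel for a Ricci-flat K\"ahler orbifold metric. For $1\leqslant r\leqslant3$, a holomorphic $r$-form vanishes at a singular point by $\alpha$-invariance, and so it is zero. Hence $\chi(\cO_V)=2$. The same argument applies to every connected finite orbifold cover of $V$ which still has a point with group $\Z_4$.

By Campana's decomposition theorem \cite{Campana}, some connected orbifold cover $\widetilde V\to V$ of finite degree $d$ is a product of a complex torus and of factors which are simply-connected as orbifolds and have holonomy $\mathrm{SU}(m)$ or $\mathrm{Sp}(m)$. If the torus has positive dimension, then $\chi(\cO_{\widetilde V})=0$. Otherwise $\chi(\cO_{\widetilde V})$ is $2$, $3$ or $4$.

In Kawasaki's Riemann--Roch formula \cite{Kawasaki} for $\chi(\cO)$, a point whose group $\Z_m$ acts on $\C^4$ by scalars contributes
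\[
\nu_m=\frac1m\sum_{\zeta^m=1,\ \zeta\neq1}\frac1{(1-\zeta)^4}.
\]
Thus $\nu_1=0$, $\nu_2=1/32$ and $\nu_4=-7/64$. Let $n_m$ be the number of points of $\widetilde V$ over $\Sing V$ with group $\Z_m$. Such a point has local degree $4/m$, and the integral of the Todd form is multiplicative. Therefore
\[
\chi(\cO_{\widetilde V})=2d+n_2(\nu_2-2\nu_4)+n_1(\nu_1-4\nu_4)=2d+\frac{n_2}4+\frac{7n_1}{16}.
\]
In particular there is no torus factor. If $d\geqslant2$, then $\chi(\cO_{\widetilde V})=4$ and $n_1=n_2=0$. But then $\widetilde V$ has a point with group $\Z_4$, which forces $\chi(\cO_{\widetilde V})=2$. Hence $d=1$, and the orbifold fundamental group of $V$ is trivial. This group is $\pi_1(V\setminus\Sing V)$.
\end{proof}

\subsection{Gluing theorems}
\begin{theorem}\label{thm:main}
Let two real pairs satisfy the gluing condition, and let $M$ be constructed as in Section \ref{sec:cond}. Then $M$ admits a metric with holonomy $\Spin$ if and only if $s_p=2$ for at least one singular point $p$. In that case $M$ is simply-connected, $\Ahat(M)=1$, and every torsion-free $\Spin$-structure on $M$ has holonomy exactly $\Spin$.
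\end{theorem}

\begin{corollary}
The simply-connected manifolds given by the gluing and doubling constructions of \cite[Theorem 3.24 and Corollary 3.25]{DY} always have $\Ahat=1$, and the metrics constructed there have holonomy $\Spin$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main} and its corollary]
Suppose no $s_p$ equals $2$; this includes the case $k=0$. Then $M$ is the quotient, by a free involution, of the connected manifold obtained by blowing up the singular points of $Y$. So $M$ is not simply-connected, and by Theorem \ref{thm:Ahat} it has no metric with holonomy $\Spin$.

Suppose some $s_p$ equals $2$. Then $k\geqslant1$. By Propositions \ref{prop:smoothing} and \ref{prop:fiber}, $M$ is diffeomorphic to the corresponding resolution of $Y_t/\langle\sigma\rangle$. Here $Y_t$ is a projective orbifold with a real holomorphic volume form, and $\sigma$ fixes exactly its $k$ singular points. By Proposition \ref{prop:auto}, Theorem \ref{thm:Joyce} applies. So $M$ is simply-connected and admits a metric with holonomy $\Spin$. The remaining assertions follow from Theorem \ref{thm:Ahat}.

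For the corollary, note that by the first paragraph a simply-connected $M$ has some $s_p=2$.
\end{proof}

Next we show that hypothesis (A) restricts the topology of $M$. Let $Y^\circ$ be the complement in $Y$ of small invariant open balls around the singular points, and put $Z=Y^\circ/\langle\sigma\rangle$. Then $M$ is the union of $Z$ and $k$ pieces $\cX_{s_p}$ along $k$ copies of $L$. If $k\geqslant1$, then $Y^\circ$ is simply-connected by Propositions \ref{prop:smoothing}--\ref{prop:auto}, so $\pi_1(Z)=\Z_2$.

\begin{theorem}\label{thm:pi2}
Let $M$ be a $\Spin$-manifold given by Theorem \ref{thm:main}. Then $\pi_2(M)$ has at least $2^{b^2(Y)+k-2}$ elements. If $N_1$ and $N_2$ are trivial, then $\pi_2(M)$ has at least $2^k$ elements, so $M$ is not $2$-connected.
\end{theorem}
\begin{proof}
We may assume that $\pi_2(M)=H_2(M)$ is finite. By \eqref{eq:homology}, the Mayer--Vietoris sequence reads
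\begin{equation}\label{eq:MV}
0\to H_2(Z)\to H_2(M)\to\Z_2^{2k}\to\Z_2^{k+1}\to0 .
\end{equation}
So $|H_2(M)|=2^{k-1}|H_2(Z)|$. The spectral sequence of the covering $Y^\circ\to Z$ gives an exact sequence
\[
H_3(B\Z_2)=\Z_2\longrightarrow H_2(Y^\circ)_\sigma\longrightarrow H_2(Z)\longrightarrow0,
\]
where the subscript denotes coinvariants. These coinvariants are finite, so $\sigma$ acts as $-1$ on $H_2(Y^\circ)/\mathrm{torsion}\cong\Z^{b^2(Y)}$. Hence they surject onto $\Z_2^{b^2(Y)}$, and $|H_2(Z)|\geqslant2^{b^2(Y)-1}$. This proves the first assertion.

If the $N_i$ are trivial, the neck of $Y$ contains a copy of $D$ with trivial normal bundle. By (G1) there is a class $\kappa\in H^2(Y;\R)$ restricting to $\kappa_i$ on the two pieces, and $\int_D\kappa^3>0$. So the Poincar\'e dual of $D$ is nonzero. It restricts to zero on $D$, whereas $\kappa$ does not. Thus $b^2(Y)\geqslant2$.
\end{proof}

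\section{A $3$-connected compact $\Spin$-manifold}\label{sec:example}

\subsection{Preliminaries}
A closed spin $8$-manifold $N$ has a characteristic class $p_N\in H^4(N)$ with $2p_N=p_1(N)$. This class is characteristic for the intersection form. The signature theorem gives
\begin{equation}\label{eq:p2}
p_N^2=\tau(N)+224\,\Ahat(N).
\end{equation}
We use the following results.
\begin{enumerate}
\item[(W1)] (Wall \cite{Wall1}.) Up to connected sum with a homotopy sphere, a closed oriented smooth $3$-connected $8$-manifold $N$ is determined by $H^4(N)$ together with its intersection form and the class $p_N$.
\item[(W2)] (Wall \cite{Wall2}.) In a unimodular lattice of signature $(b_+,b_-)$ with $b_\pm\geqslant2$, any two primitive characteristic vectors with the same square are related by an isometry.
\item[(KS)] (Eells--Kuiper; Kramer--Stolz \cite[Theorems A and 1.3]{KS}.) There is a unique closed smooth simply-connected $8$-manifold $P$ with $H^*(P)=\Z[x]/(x^3)$, $\deg x=4$ and $p_P=15x$. We orient it by $x^2$. It satisfies $P\#\Sigma\cong P$ for every homotopy $8$-sphere $\Sigma$.
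\end{enumerate}

\subsection{Setup}
Let $W=\C P^6(1,1,1,1,1,1,4)$, with coordinates $[x,y]$, where $x\in\C^6$ and $\deg y=4$. Its only singular point is $o=[0,1]$. Put
\[
jx=(-\bar x_1,\bar x_0,-\bar x_3,\bar x_2,-\bar x_5,\bar x_4),\qquad\sigma[x,y]=[jx,\bar y].
\]
Since $j$ acts freely on $\C P^5$, the involution $\sigma$ fixes only $o$. Let $q=x_0^2+\dots+x_5^2$. Then $Q=\{y=q=0\}$ is a smooth $\sigma$-invariant quadric fourfold.

Let $T$ be the blow-up of $W\times\C$ along $Q\times\{0\}$, and let $t$ be the coordinate on $\C$. The involution lifts to $T$, with $t\circ\sigma=\bar t$. Denote by $T_1$ the proper transform of $W\times\{0\}$ and by $T_2$ the exceptional divisor. We can write
\[
(y,q,t)=\lambda\cdot(u,v,w),\qquad T_1=\{w=0\},\quad T_2=\{\lambda=0\},
\]
where $u,v,w$ are sections of $\cO(4)(-T_2)$, $\cO(2)(-T_2)$, $\cO(-T_2)$ with no common zero. Consider two sections of $\cO(5)(-T_2)$ of the form
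\[
F_m=u\,\ell_m(x)+v\,f_m(x)+w\,g_m(x),\qquad m=0,1,
\]
where $\ell_m,f_m,g_m$ are homogeneous of degrees $1,3,5$. Such sections have no base points outside $\{o\}\times\C$. By Bertini's theorem, for a general pair the locus $\cY=\{F_0=F_1=0\}$ is smooth outside $\{o\}\times\C$ and transverse to $T_1$, $T_2$ and $T_1\cap T_2$. Also $\ell_0,\ell_1$ are linearly independent. So near $\{o\}\times\C$ the map $t$ is an orbifold submersion with fibers modelled on $\C^4/\Z_4$.

The antilinear map $(Jf)(x)=\overline{f(jx)}$ satisfies $J^2=-1$ on forms of odd degree. Hence the pairs with $(\ell_1,f_1,g_1)=(J\ell_0,Jf_0,Jg_0)$ are the fixed points of the antilinear involution $(F_0,F_1)\mapsto(-JF_1,JF_0)$. They are therefore Zariski dense among all pairs, and we fix a general pair of this kind. Then $\cY$ is $\sigma$-invariant. Put
\[
\oX_1=\cY\cap T_1,\qquad\oX_2=\cY\cap T_2,\qquad D=\cY\cap T_1\cap T_2 .
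\]
For $t\neq0$ the fiber of $\cY$ is the complete intersection of two quintics
\begin{equation}\label{eq:Y55}
Y_t=\{y\ell_0+qf_0+tg_0=y\ell_1+qf_1+tg_1=0\}\subset W .
\end{equation}

\begin{lemma}
The triples $(\oX_i,D,\sigma)$ are real pairs satisfying the gluing condition, with $k=1$. Over a small disc, $\cY$ is a real smoothing of their union.
\end{lemma}
\begin{proof}
We have $K_T=\cO(-10)(2T_2)$, so $K_{\cY}$ is trivial. The divisor $\oX_1+\oX_2=\{t=0\}$ is principal. By adjunction $D$ is anticanonical in both $\oX_i$, and $N_1\otimes N_2$ is trivial. A relatively ample bundle on $T$ gives (G1). The only fixed point of $\sigma$ in the central fiber is $o$, which is also the only singular point of the two pieces.

It remains to check connectedness. The maps $\oX_2\to Q$ and $D\to Q\cap\{\ell_0f_1=\ell_1f_0\}$ are surjective, and their fibers are projective linear spaces. So $\oX_2$ and $D$ are connected. A component of $\oX_1$ disjoint from $D$ would make the nearby fibers \eqref{eq:Y55} disconnected, which they are not. So $\oX_1$ is connected.
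\end{proof}

Let $M$ be the manifold obtained from these pairs with $s_o=2$. It is a $\Spin$-manifold by Theorem \ref{thm:main}.

\begin{theorem}\label{thm:example}
The compact $\Spin$-manifold $M$ is $3$-connected, with
\[
H^4(M)\cong\Z^{1078},\qquad\chi(M)=1080,\qquad\tau(M)=376 .
\]
It is diffeomorphic to $P\,\#\,726\,\HP^2\,\#\,351\,\overline{\HP}{}^2$.
\end{theorem}

We prove this in the next three subsections. By Proposition \ref{prop:fiber}, we may identify $Y$ with $Y_t$ for a small real $t\neq0$. Then $M=Z\cup_L\cX_2$.

\subsection{Connectivity}
The affine cone over $Y_t$ is a five-dimensional complete intersection in $\C^7$ with an isolated singularity. Its link $K$ is a $9$-manifold, and it is $3$-connected by Hamm's theorem \cite{Hamm}. The group $\Gamma$ acts on $K$ by
\[
e^{i\theta}(x,y)=(e^{i\theta}x,e^{4i\theta}y),\qquad j(x,y)=(jx,\bar y).
\]
The action is free except on the circle $\{x=0\}$. This circle is a single orbit, with stabilizer isomorphic to $G$. Let $K^\circ$ be the complement of an invariant tubular neighborhood of it. The circle has codimension $8$, so $K^\circ$ is also $3$-connected. We have $K^\circ/S^1=Y^\circ$ and $K^\circ/\Gamma=Z$. Hence the classifying maps
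\begin{equation}\label{eq:class}
Y^\circ\longrightarrow\C P^\infty,\qquad Z\longrightarrow B\Gamma
\end{equation}
are isomorphisms on $H_i$ for $i\leqslant3$, and are surjective on $H_4$.

The space $B\Gamma$ is an $\R P^2$-bundle over $\HP^\infty$. Therefore $H_2(Z)=H_3(Z)=0$. Now \eqref{eq:MV} with $k=1$ gives $H_2(M)=0$. The exact sequence
\[
0=H_3(Z)\oplus H_3(\cX_2)\longrightarrow H_3(M)\longrightarrow H_2(L)=0
\]
gives $H_3(M)=0$. Since $M$ is simply-connected, it is $3$-connected.

\subsection{Computing the characteristic classes}
Let $h=c_1(\cO(1))$. On $Y_t$ we have $\int h^4=25/4$ and
\[
c(Y_t)=\frac{(1+h)^6(1+4h)}{(1+5h)^2}=1+14h^2-60h^3+345h^4 .
\]
The orbifold Gauss--Bonnet formula gives $\chi(Y^\circ)=345\cdot\frac{25}4-\frac14=2156$. So $\chi(M)=1078+\chi(\cX_2)=1080$, and $H^4(M)\cong\Z^{1078}$. Since $\Ahat(M)=1$, Theorem \ref{thm:Ahat} and \eqref{eq:p2} give
\begin{equation}\label{eq:numbers}
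\tau(M)=376,\qquad(b^4_+,b^4_-)=(727,351),\qquad p_M^2=600 .
\end{equation}

\begin{lemma}\label{lem:primitive}
The class $p_M$ is primitive.
\end{lemma}
\begin{proof}
The double covers of $Z$ and $\cX_2$ are $Y^\circ$ and $K_{\C P^3}$. Their first Pontryagin classes are
\[
p_1(Y^\circ)=(6+16-50)h^2=-28h^2,\qquad p_1(K_{\C P^3})=(4+16)h^2=20h^2 .
\]
All four spaces have $H_3=0$, so their groups $H^4$ are torsion-free. The class $h^2$ is primitive on $K_{\C P^3}$, and also on $Y^\circ$ by \eqref{eq:class}. So a prime dividing $p_M$ divides both $14$ and $10$. It remains to exclude the prime $2$.

Both $Z$ and $\cX_2$ carry principal $\Gamma$-bundles, by \eqref{eq:class} and \eqref{eq:model}. On each of them, let $c$ be the second Chern class of the bundle associated with $\Gamma\subset\mathrm{SU}(2)$. It pulls back to $-h^2$ on the double cover. Pull-back is injective on $H^4$, by the transfer and the absence of torsion. Hence
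\[
p_M|_Z=14c,\qquad p_M|_{\cX_2}=-10c .
\]

Over the common boundary $L$, each of the two $\Gamma$-bundles has the form $\Gamma\times_GS^7$ for an embedding $G\to\Gamma$. Up to isomorphism, $G$ has only one faithful two-dimensional complex representation. So the two classes $c$ restrict to the same class $c_L\in H^4(L)=H^4(BG)\cong\Z_8$. This class is a generator, by the Gysin sequence of $S^3/G\to BG$.

Suppose $p_M=2a$. Then $a|_Z=7c$ and $a|_{\cX_2}=-5c$. Restricting to $L$ gives $12c_L=0$, which is false.
\end{proof}

\subsection{Conclusion of the example}
\begin{proof}[Proof of Theorem \ref{thm:example}]
Only the diffeomorphism type remains. The characteristic vector $p_M$ is not divisible by $2$, so the intersection form is odd. By \eqref{eq:numbers} it is $727\langle1\rangle\oplus351\langle-1\rangle$.

The manifold $N=P\,\#\,726\,\HP^2\,\#\,351\,\overline{\HP}{}^2$ has the same form. In a diagonal basis $p_N=(15,1,\dots,1)$. This vector is primitive and characteristic, and its square is $225+726-351=600$. By Lemma \ref{lem:primitive} and (W2), there is an isometry $H^4(M)\to H^4(N)$ taking $p_M$ to $p_N$. By (W1), $M\cong N\#\Sigma$ for a homotopy sphere $\Sigma$. By (KS), $N\#\Sigma\cong N$.
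\end{proof}

\section{Another example}\label{sec:other}
We end with an application of Theorem \ref{thm:main} in which hypothesis (B) fails. Give $\C P^3$ the free antiholomorphic involution induced by $\beta$. Let $S$ be the Fermat quartic, and let $C\subset S$ be a smooth curve cut out by another real quartic. Let $R$ be a real del Pezzo surface of degree one, with a smooth real anticanonical curve $A$. Let $e\in A$ be the base point of $|-K_R|$, so that $N_{A/R}=\cO_A(e)$. Put $D=S\times A$. Write $H$ for the pull-back of $\cO_{\C P^3}(1)$ and $F$ for the pull-back of $\cO_A(e)$.

Let $\widehat X_1$ be the blow-up of $\C P^3\times A$ along $S\times\{e\}$. The proper transform of $D$ is anticanonical, with normal bundle $4H-F$. It is disjoint from the proper transform $E\cong\C P^3$ of $\C P^3\times\{e\}$, whose normal bundle is $\cO(-4)$.

The divisor $D+3F\sim4H+2F+E$ is base point free, since the ideal of $S\times\{e\}$ twisted by $4H+3F$ is globally generated. It is trivial on $E$ and has positive degree on every curve not contained in $E$. It therefore contracts $E$ to a point modelled on $\C^4/\Z_4$. We obtain a projective orbifold $\oX_1$ with a K\"ahler class restricting to $4H+2F$ on $D$.

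Let $\oX_2$ be the blow-up of $S\times R$ along $C\times A$, with exceptional divisor $E'$. The proper transform of $D$ is anticanonical, with normal bundle $F-4H$. For small $\epsilon>0$ the class $(4+4\epsilon)H-2K_R-\epsilon E'$ is K\"ahler, and it restricts to $4H+2F$ on $D$.

The involutions act freely on $\widehat X_1$ and $\oX_2$. So we have two real pairs satisfying the gluing condition, with $k=1$. Here $\pi_1(\oX_1)\cong\Z^2$, $h^{2,0}(\oX_2)=1$ and $b^1(D)=2$. Nevertheless, by Theorem \ref{thm:main}, the nonstandard resolution of the glued orbifold is a simply-connected $\Spin$-manifold.

\end{document}
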